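\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Smoothing curve singularities of multiplicity at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

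\begin{abstract}
We prove that every reduced complex curve singularity of multiplicity at most $7$ is smoothable.
It follows that every reduced cover of degree $d\le 7$ of a smooth curve is a limit of smooth covers,
and that the moduli stack of reduced connected covers of $\P^1$ of such a degree and of a given
arithmetic genus is irreducible. For $d\le 5$ this can be derived from the parametrizations of
algebras of rank $d$, which are not available for $d\ge 6$, while for $d\ge 10$ it is false.
Our proof uses no structure theorems and no classification of Artinian algebras. It also gives a
criterion of smoothability that applies to singularities of arbitrarily large multiplicity.
\end{abstract}

\maketitle

\bigskip

\centerline{\sc Introduction}

\medskip

It has been known since the work of Mumford \cite{Mumford} and Pinkham \cite{Pinkham} that a reduced
curve need not be a limit of smooth curves. Further examples were found by Buchweitz \cite{Buchweitz},
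Greuel \cite{Greuel} and Stevens \cite{Stevens}; see \cite{Stevens-ns} and \cite{Bozlee} for recent
accounts. On the positive side, the classical results restrict the equations of the singularity:
complete intersections are smoothable, and so are curves in $\C^3$ (see \cite{Schaps}) and Gorenstein
curves in $\C^4$ (see \cite{Waldi}). In this paper we restrict instead the multiplicity.
A curve singularity of multiplicity $n$ is a finite flat cover of degree $n$ of a disc, so the
question is the following: for which $n$ is every reduced cover of degree $n$ of a smooth curve
a limit of smooth covers?

For $n\le 5$ one can answer this using structure theorems. Every algebra of rank at most $5$
over a discrete valuation ring comes from a tensor whose coefficients are not subject to any equations
(in ranks $4$ and $5$ this is due to Bhargava \cite{Bh4}, \cite{Bh5} over $\mathbb Z$, and to
O'Dorney \cite{OD4}, \cite{OD5} over Dedekind domains), and a smoothing is obtained by perturbing
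this tensor. No such description is known in rank $6$ or higher. There is also evidence that
the situation changes at this point: Eisenbud and Schreyer \cite{ES} found a numerical semigroup of
multiplicity $6$ which is not a Weierstrass semigroup, so that by \cite{Pinkham} its monomial curve has no
smoothing of negative weight. The least multiplicity of a known non-smoothable singularity is $10$.
It is attained by ten general lines through the origin in $\C^6$ (see \cite{Stevens}).
To our knowledge, the question has been open for all $n$ from $6$ to $9$. We settle it for $n=6$ and
$n=7$.

\medskip

\noindent
{\bf Theorem A}. {\it Every reduced complex curve singularity of multiplicity at most $7$ is smoothable.}

\medskip

Note that there are no assumptions on the $\de$-invariant, the embedding dimension, the
Cohen--Macaulay type or the number of branches. We do not settle the cases $n=8$ and $n=9$
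(see Remark \ref{open-rem}). Thus, the least multiplicity of a non-smoothable reduced curve
singularity is $8$, $9$ or $10$.

The bound $7$ also appears in the theorem that all Artinian algebras of length at most $7$ are smoothable
(see \cite{Mazzola}, \cite{CEVV}). However, that theorem does not imply ours, and we do not use it.
Indeed, a general hyperplane section of {\it any} reduced curve is smoothable, simply by moving the
hyperplane. A cover of a disc is an arc in the space of algebras of rank $n$, and the difficulty is to move
the whole arc off the singular locus of this space.

Theorem A has the following global form. Let $\HH_{d,g}$ be the moduli stack of finite flat
morphisms $X\to\P^1$ of degree $d\ge 2$, where $X$ is a reduced connected curve of arithmetic genus $g$
(stacks of covers with arbitrary singularities were studied by Deopurkar \cite{Deop}).
It contains the classical Hurwitz space as an open substack.

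\medskip

\noindent
{\bf Corollary B}. {\it Let $T$ be a smooth projective complex curve, and let $X\to T$ be a finite flat
morphism of degree $d\le 7$ with $X$ reduced. Then $X\to T$ is a flat limit of covers of $T$ by smooth curves.
The stack $\HH_{d,g}$ is irreducible for $2\le d\le 7$ and all $g\ge 0$.}

\medskip

By contrast, $\HH_{d,g}$ is reducible for $d\ge 10$ and $g\ge d+3$ (see Section \ref{ten-sec}).

The proof of Theorem A combines three constructions, each of which works in every multiplicity.
Let $(R,\mg)$ be the local ring of a singularity of multiplicity $n$, let $x\in\mg$ be a general element, and let
$S=R[\mg/x]$ be the blow-up of $\mg$. The first construction lowers the multiplicity when the
algebra $R/xR$ has an element with many nonzero powers: if $y^{a-1}\notin xR$ for some
$y\in\mg$, then $R$ deforms to singularities of multiplicity at most $2(n-a)$. Here we project to the plane and
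add to the equation of the image the square of an element of the conductor. The fact that such a change
lifts to the original space is the principle of $I^2$-equivalence of de Jong and van Straten
\cite{dJvS1}, \cite{dJvS2}. For $n\le 7$ this gives an induction step as soon as $\mg^3\not\sub xR$.
The second construction, which is the main new point, shows that the condition $\mg^3\not\sub xR$ can always be
achieved by moving the subring $R$ inside $S$, unless $x^2S\sub R$. In the remaining case $x^2S\sub R$
the third construction splits the singularity into its blow-up and one point of a very simple kind. The
latter is smoothed by the method of Pinkham and Stevens, using a non-special divisor on a smooth curve.

The first construction also extends Theorem A to some singularities of large multiplicity.

\medskip

\noindent
{\bf Corollary C}. {\it Let $(R,\mg)$ be a reduced complex curve singularity of multiplicity $n\ge 5$.
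If $\mg^{n-4}\not\sub xR$ for a general $x\in\mg$, then $R$ is smoothable. In particular, this is the case
when $R/xR$ has Hilbert function $(1,h,1,\ldots,1)$ with $h\le 4$.}

\medskip

Here is the plan of the paper. Section \ref{proj-sec} contains our conventions and the deformation
coming from a plane projection. In Section \ref{blowup-sec} we construct the two deformations coming from the
blow-up, and smooth the simple singularities that are left over.
In Section \ref{main-sec} we prove Theorem A and its corollaries, and then recall why these statements fail
in multiplicity $10$ and higher.

\section{Deformations coming from a plane projection}\label{proj-sec}

\subsection{Curve singularities as covers of a disc}\label{conv-sec}

By a {\it curve singularity} we mean a reduced complex analytic germ of pure dimension one, or its
local ring $(R,\mg)$. We denote by $\wt{R}$ the normalization of $R$ and set $\de(R)=\dim_\C\wt{R}/R$.
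An element $x\in\mg$ is called a {\it transversal parameter} if $\mg\wt{R}=x\wt{R}$. A general linear
combination of generators of $\mg$ has this property. For such $x$ the ring $R$ is a free module over
$$\OO=\C\{x\},$$
and its rank $n=\dim_\C R/xR$ is the multiplicity of $R$.

A {\it deformation} of $R$ is a flat morphism of germs to $(\C,0)$ with special fiber $R$.
We always pass to a sufficiently small representative and denote its fibers by $X_t$.
For example, a finite free $\C\{x,t\}$-algebra $\RR$ with $\RR/t\RR\simeq R$ defines a deformation
in which every $X_t$ is a finite flat cover of a disc with coordinate $x$.
The singularity is {\it smoothable} if it has a deformation with $X_t$ smooth for $t\neq 0$.

\begin{defi}
We say that $R$ {\it deforms to singularities} with a given property if there exist a deformation of $R$
and arbitrarily small $t\neq 0$ such that all the singular points of $X_t$ have this property.
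\end{defi}

We will use the following standard fact.

\begin{lem}\label{versal-lem}
If $R$ deforms to smoothable singularities, then $R$ is smoothable.
\end{lem}

\begin{proof}
By the openness of versality (see \cite[Sec.\ II.1.3]{GLS}), the semiuniversal deformation of $R$ induces
a versal deformation of the multigerm of singular points of each nearby fiber. Hence, a point of the base
whose fiber has only smoothable singularities lies in the closure of the locus of smooth fibers.
By assumption, there are such points arbitrarily close to the origin, so the origin also lies in this closure.
\end{proof}

\subsection{Lowering the multiplicity}

The deformation in the next proposition is an instance of the $I^2$-equivalence of \cite{dJvS1}, \cite{dJvS2}.
We give a direct construction.

\begin{prop}\label{proj-prop}
Let $R$ be a curve singularity of multiplicity $n\ge 2$ with a transversal parameter $x$. Assume that
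$y^{a-1}\notin xR$ for some $y\in\mg$ and $a\ge 1$. Then $R$ deforms to singularities of multiplicity at most
$2(n-a)$.
\end{prop}

\begin{proof}
{\bf Step 1}. We choose a plane model of $R$ and an element of small order in its conductor.
The total ring of fractions $K$ of $R$ is an \'etale algebra of degree $n$ over the fraction field of $\OO$,
so it is generated over this field by some $w\in R$. The discriminant of $y+\la xw$ is a polynomial in
$\la$ whose leading coefficient is the discriminant of $xw$, which is nonzero. Replacing $y$ by $y+\la xw$ for a
general $\la\in\C$, we can therefore assume that $y$ generates $K$. This does not change $y$ modulo $xR$.

Set $P=\C\{x,y\}$. The image of $P\to R$ is $R_0=\OO[y]=P/(f)$, where $f$ is the characteristic
polynomial of $y$, a Weierstrass polynomial of degree $n$. The $P$-module $Q=R/R_0$ has finite length.
Since $y$ is nilpotent in $R/xR$ and $y^{a-1}\neq 0$ there, the elements $1,y,\ldots,y^{a-1}$ are linearly
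independent in $R/xR$. Hence,
$$\dim_\C Q/xQ\le n-a.$$
If $Q=0$ then $R$ is a plane curve singularity, and it is smoothed by $f+t$. So assume that $Q\neq 0$.
By Nakayama's lemma, $Q$ is generated over $\OO$ by $n-a$ elements, and by the Cayley--Hamilton theorem it is
annihilated by a monic polynomial $\De\in\OO[y]$ of degree $n-a$. It is also annihilated by $x^N$ for some
$N\ge 1$. Since $x$ does not divide $f$, each irreducible factor of $f$ divides $\De+\la x^N$ for at most one
$\la\in\C$. Thus, after modifying $\De$, we have
\begin{equation}\label{Delta-eq}
\De R\sub R_0, \qquad \gcd(\De,f)=1, \qquad \operatorname{ord}\De\le n-a,
\end{equation}
where $\operatorname{ord}$ denotes the order of vanishing at the origin.

\smallskip

\noindent
{\bf Step 2}. We lift the deformation $f+t\De^2$ of $R_0$ to a deformation of $R$.
Let $J\sub P$ be the preimage of the ideal $\De R\sub R_0$. Then $J$ contains $f$ and $\De$, and we have
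$$R=\De^{-1}\cdot J/(f)\sub R_0[\De^{-1}].$$
The equality $(\De R)^2=\De\cdot\De R$ gives the inclusion
\begin{equation}\label{ring-cond-eq}
J^2\sub \De J+(f).
\end{equation}
Now set
$$\PP=\C\{x,y,t\}, \qquad \JJ=J\PP, \qquad F=f+t\De^2\in\JJ, \qquad \RR_0=\PP/(F).$$
Since $t\De^2$ lies in $\De\JJ$, we deduce from \eqref{ring-cond-eq} that
\begin{equation}\label{ring-cond-2-eq}
\JJ^2\sub \De\JJ+(F).
\end{equation}
The elements $\De$ and $t$ are coprime to $F$, so they are not zero divisors in $\RR_0$.
Consider the $\RR_0$-submodule
$$\RR=\De^{-1}\cdot \JJ/(F)\sub \RR_0[\De^{-1}].$$
It is finitely generated and contains $\RR_0$, and by \eqref{ring-cond-2-eq} it is a subring. It has no
$t$-torsion, so it is flat over $\C\{t\}$. Since $\PP$ is flat over $P$, we have $\JJ/t\JJ\simeq J$, and so
$$\RR/t\RR\simeq \JJ/(F\PP+t\JJ)\simeq J/(f)\simeq R.$$
This isomorphism is induced by the ring homomorphism $\RR_0[\De^{-1}]\to R_0[\De^{-1}]$ sending $t$ to $0$,
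so it respects the products. Thus, $\RR$ is a deformation of $R$. By the Weierstrass preparation theorem it is
finite over $\C\{x,t\}$, and it is free over this ring because $(t,x)$ is a regular sequence in $\RR$.

\smallskip

\noindent
{\bf Step 3}. We bound the singularities of the fibers. By \eqref{Delta-eq}, we can assume that the origin is
the only common zero of $f$ and $\De$. The curve $X_t$ has a finite map to the plane curve
$$C_t=\{f+t\De^2=0\},$$
which is an isomorphism where $\De\neq 0$, i.e., over the complement to the origin in $C_t$.
By Sard's theorem applied to $f/\De^2$, for almost all $t$ the curve $C_t$ is smooth away from the origin.
For such $t$ the curve $X_t$ is a partial normalization of $C_t$, with all its singular points lying over
the origin. Their multiplicities are at most the multiplicity of $C_t$ at the origin, and for all but at most
one value of $t$ the latter is at most $2\operatorname{ord}\De\le 2(n-a)$.
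\end{proof}

\begin{ex}
Let $R=\C\{s^6,s^7,s^{16},s^{17}\}$, with $x=s^6$ and $y=s^7$. Here $y^3\notin xR$, and we can take
$f=y^6-x^7$ and $\De=y^2$. The remaining generators of $R$ are $x^5/y^2$ and $x^4y/y^2$.
For $t\neq 0$ the germ of $C_t$ at the origin is a branch on which $x$ and $y$ have orders $4$ and $7$.
So $R$ deforms to a branch whose local ring is generated by elements of orders $4$, $7$, $6$ and $9$.
\end{ex}

\section{Deformations coming from the blow-up}\label{blowup-sec}

In Sections \ref{layer-sec} and \ref{split-sec} we fix a curve singularity $R$ of multiplicity $n\ge 2$ and a
transversal parameter $x$, and we consider the ring
$$S=R[\mg/x]\sub\wt{R}.$$
It is a free $\OO$-module of rank $n$, and it is the ring of functions on a multigerm of a reduced curve, the blow-up
of $\mg$. We have $\mg\sub xS$, so $\dim_\C S/R\ge n-1>0$. Hence, every singular point of the blow-up has
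multiplicity at most $n$ and $\de$-invariant less than $\de(R)$.

\subsection{Moving $R$ inside its blow-up}\label{layer-sec}

\begin{prop}\label{layer-prop}
Assume that $x^2S\not\sub R$. Then there is a deformation of $R$ through local subrings $(R_t,\mg_t)$ of $S$,
each of multiplicity $n$ with transversal parameter $x$, such that
$$\mg_t^3\not\sub xR_t \ \text{ for } t\neq 0.$$
\end{prop}

\begin{proof}
If $\mg^3\not\sub xR$ we take the trivial deformation, so let us assume that $\mg^3\sub xR$.
Let $s\ge 2$ be the largest integer such that $x^sS\not\sub R$, and choose $w\in x^sS\setminus R$. Set
$$N=\mg^2+x^{s+1}S\sub \mg.$$

First, we claim that there exists an element $c$ such that
\begin{equation}\label{c-eq}
c\in \mg\cap x^sS, \qquad c\notin N, \qquad xc\in\mg^3.
\end{equation}
Consider the algebra $B=S/xS$. It is generated over $\C$ by the image $V$ of $\mg/x$.
For $h\in x^sS$ let $\ov{h}\in B$ denote the class of $h/x^s$, and let
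$$U=\{\ov{h}\ |\ h\in\mg^2\cap x^sS\}=\{\ov{h}\ |\ h\in N\cap x^sS\}\sub B.$$
This subspace contains $1$, since $x^s\in\mg^2$. It does not contain $\ov{w}$, since $w\notin R$ and
$x^{s+1}S\sub R$. Hence, $U$ is not an ideal of $B$, so it is not preserved by the multiplication by $V$.
This means that there exist $h\in\mg^2\cap x^sS$ and $b\in\mg$ such that the element $c=hb/x\in x^sS$ satisfies
$\ov{c}\notin U$. Then $c\notin N$ and $xc=hb\in\mg^3$. The assumption $\mg^3\sub xR$ gives
$c\in R\cap xS=\mg$, which proves the claim.

The elements $x$ and $c$ are linearly independent modulo $N$, because $N+\C c$ is contained in $x^2S$ while $x$
is not. So we can choose a subspace $H\sub\mg$ such that
$$\mg=H\oplus\C c, \qquad N+\C x\sub H.$$
For $t\in\C$ we set
$$\mg_t=H\oplus \C(c+tw), \qquad R_t=\C\oplus\mg_t.$$
Note that $\mg_t\sub xS$ and that
\begin{equation}\label{same-eq}
\mg_t+x^sS=H+x^sS=\mg+x^sS.
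\end{equation}
It follows that $\mg_t^2\sub \mg^2+x^{s+1}S=N\sub\mg_t$. Hence, $R_t$ is a subring of $S$. It contains
$\OO$ and $x^{s+1}S$, and it is local with the maximal ideal $\mg_t$. Since $x\in\mg_t\sub xS$, the element $x$
is a transversal parameter for $R_t$, and the multiplicity of $R_t$ is $n$. The subspaces
$R_t/x^{s+1}S$ form a subbundle of the trivial bundle with the fiber $S/x^{s+1}S$ over the $t$-line,
so the rings $R_t$ form a flat family with the special fiber $R$. The fibers of this family have no other
singular points.

Finally, let $t\neq 0$. By \eqref{same-eq}, we have
$$\mg_t^3+x^{s+2}S=\mg^3+x^{s+2}S,$$
and this space contains $xc$ by \eqref{c-eq}. Also, $x^{s+2}S\sub xR_t$. Thus, the inclusion
$\mg_t^3\sub xR_t$ would give $c\in R_t$, and hence $w\in R_t$. Then $R_t$ would contain $R\oplus\C w$.
This is impossible, since $R_t$ and $R$ have the same codimension in $S$.
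\end{proof}

\subsection{Splitting off the blow-up}\label{split-sec}

For a subspace $V\sub\C^n$ let us consider the curve singularity
$$L(V)=\C\oplus zV\oplus z^2\C\{z\}^n\sub \C\{z\}^n,$$
where $\C$ is embedded diagonally.

\begin{prop}\label{split-prop}
Assume that $x^2S\sub R$. Then there is a deformation of $R$ such that for $t\neq 0$ the singularities of $X_t$ are
the singularities of the blow-up $S$ and one singularity of the form $L(V)$, where $V\sub\C^n$ is a nonzero
subspace.
\end{prop}

\begin{proof}
We have $xS\sub\mg/x\sub S$. Choose an $\OO$-basis $e_1=1,e_2,\ldots,e_n$ of $S$ such that
$e_1,\ldots,e_r$ project to a basis of $(\mg/x)/xS$. Then $R=\C\oplus\mg$ has the $\OO$-basis
$$1,\ xe_2,\ldots,xe_r,\ x^2e_{r+1},\ldots,x^2e_n.$$
Set $z=x-t$, and let $\RR$ be the $\C\{x,t\}$-submodule of $S\otimes_{\OO}\C\{x,t\}$ with the basis
$$1,\ ze_2,\ldots,ze_r,\ z^2e_{r+1},\ldots,z^2e_n.$$
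It contains $z^2(S\otimes_{\OO}\C\{x,t\})$, and therefore the product of any two basis elements different from $1$.
So $\RR$ is a free $\C\{x,t\}$-algebra with $\RR/t\RR\simeq R$.

Let $Y$ be the cover of a small disc given by $S$. We can assume that it is \'etale over the punctured disc.
For $t\neq 0$ the curve $X_t$ coincides with $Y$ over the complement to the point $x=t$.
Over a neighborhood of this point $Y$ is a disjoint union of $n$ discs with coordinate $z$. Hence, $X_t$ has a
unique point over $x=t$, and its local ring is $L(V)$, where $V\sub\C^n$ is spanned by the restrictions of
$e_1,\ldots,e_r$ to the fiber of $Y$ over $x=t$.
\end{proof}

\subsection{The singularities $L(V)$ and non-special divisors}

The following result is a special case of what is known about cones over general points
(see \cite{Pinkham}, \cite{Greuel}, \cite{Stevens}). The degeneration used in the proof is due to Pinkham, and the
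reduction to a question about canonical curves is due to Stevens. We include the argument, since in our range
it is short.

\begin{prop}\label{L-prop}
For $n\le 7$ and any nonzero subspace $V\sub\C^n$ the singularity $L(V)$ is smoothable.
\end{prop}

\begin{proof}
Let $\ga=n-\dim V$, so that $0\le\ga\le n-1$. The singularities $L(V)$ form a flat family over the Grassmannian
of subspaces of codimension $\ga$. By Lemma \ref{versal-lem}, it is enough to treat a general $V$.

Let $C$ be a smooth projective curve of genus $\ga$, and let $p_1,\ldots,p_n\in C$ be distinct points, with local
coordinates $u_i$, such that the divisor $D=p_1+\ldots+p_n$ satisfies $H^1(C,\OO_C(D))=0$.
The values of holomorphic differentials at the points $p_i$, taken with respect to $du_i$, then form a
$\ga$-dimensional subspace $W\sub\C^n$. Consider the algebra
$$\bigoplus_{j\ge 0}H^0(C,\OO_C(jD))\,t^j.$$
It is flat over $\C[t]$, and its fibers over $t\neq 0$ are isomorphic to the smooth curve $C\setminus D$.
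Its fiber over $t=0$ is the associated graded algebra for the filtration by the order of poles.
We embed the latter into $\C[z]^n$ by sending a section of $\OO_C(jD)$ to $z^j$ times the vector of its coefficients
of $u_i^{-j}$. By the residue theorem and the Riemann--Roch theorem, the image in degree $1$ is $zW^\perp$.
In degrees $j\ge 2$ the image is $z^j\C^n$, because $H^1(C,\OO_C((j-1)D))=0$. Thus, $L(W^\perp)$ is smoothable.

It remains to see that a general subspace $W\sub\C^n$ of dimension $\ga$ arises in this way. For $\ga=0$ there is
nothing to prove. For $\ga\ge 1$ the columns of a matrix whose rows form a basis of $W$ give $n$ general points of
$\P^{\ga-1}$, and the columns can be rescaled arbitrarily by changing the coordinates $u_i$.
So we need to know that $n$ general points of $\P^{\ga-1}$ are the images of distinct points of a smooth curve of
genus $\ga$ under the canonical map. The corresponding divisor is then non-special, since the points span
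$\P^{\ga-1}$.

For $\ga=1,2$ this is clear, since the canonical map is surjective. For $\ga=6$ we have $n=7$.
Any canonical curve in $\P^5$ contains seven points in linearly general position, and all such configurations are
projectively equivalent.

For $\ga=3,4,5$ we use complete intersections in $\P^{\ga-1}$ of type $(4)$, $(2,3)$ and $(2,2,2)$, respectively.
Let $\Omega\sub(\P^{\ga-1})^n$ be the open set of $n$-tuples imposing independent conditions on forms of each of these
degrees. Collections of forms of the given type that vanish on a tuple make up a vector bundle $E$ over $\Omega$,
and those defining a smooth complete intersection form an open subset $E'\sub E$. The restrictions of forms of degree
$m\ge 2$ to such a complete intersection span a space of dimension $(2m-1)(\ga-1)$, which is at least $9$ for each of
the degrees in question. So $n\le 7$ general points of this curve give a point of $\Omega$, and $E'$ is nonempty.
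Since $E$ is irreducible, $E'$ dominates $\Omega$, as required.
\end{proof}

\section{Smoothability and moduli of covers}\label{main-sec}

\subsection{Proof of Theorem A}

We use induction on the multiplicity $n\le 7$ and, for fixed $n$, on $\de(R)$. If $n=1$ then $R$ is smooth,
so let $n\ge 2$. Let $x$ be a transversal parameter, and let $S=R[\mg/x]$.

First, we show that every singularity of multiplicity $n$ with $\mg^3\not\sub xR$ is smoothable, whatever its
$\de$-invariant. By polarization, the vector space $\mg^3$ is spanned by the cubes of elements of $\mg$, so there
exists $y\in\mg$ with $y^3\notin xR$. Applying Proposition \ref{proj-prop} with $a=4$, we deform $R$ to singularities
of multiplicity at most $2(n-4)$. Since $n\le 7$, we have
\begin{equation}\label{seven-eq}
2(n-4)<n.
\end{equation}
Hence, these singularities are smoothable by the induction on $n$, and $R$ is smoothable by
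Lemma \ref{versal-lem}.

Now let $R$ be any singularity of multiplicity $n$. If $x^2S\not\sub R$, then by Proposition \ref{layer-prop},
$R$ deforms to singularities of the kind just considered. If $x^2S\sub R$, then by Proposition \ref{split-prop},
$R$ deforms to the singularities of $S$ together with a singularity $L(V)$, where $0\neq V\sub\C^n$.
The former have multiplicity at most $n$ and smaller $\de$-invariant, so they are smoothable by induction.
The latter is smoothable by Proposition \ref{L-prop}. In both cases Lemma \ref{versal-lem} shows that $R$ is
smoothable.
\qed

\subsection{Proofs of the corollaries}

We need the usual passage from local to global smoothings, in the following form.

\begin{lem}\label{global-lem}
Let $\pi:X\to T$ be a finite flat morphism from a reduced curve to a smooth projective curve.
If all the singularities of $X$ are smoothable, then $\pi$ is the special fiber of a flat family of covers
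$X_t\to T$ over a disc, with $X_t$ smooth for $t\neq 0$.
\end{lem}

\begin{proof}
Let $p\in X$ be a singular point and let $\tau$ be a local coordinate at $\pi(p)$. Choose a smoothing of $(X,p)$,
and extend $\tau\circ\pi$ to a function on its total space. Together with $t$, this function makes a small
representative of the total space a finite flat cover of a bidisc. For small $t$ this cover is \'etale over an
annulus near the boundary of the $\tau$-disc, so over this annulus it does not depend on $t$. Hence, we can glue
these local families to the trivial deformation of the rest of the cover.
\end{proof}

\begin{proof}[Proof of Corollary B]
The multiplicity of $X$ at any point is at most $d$, so the first assertion follows from Theorem A and
Lemma \ref{global-lem}. If $X$ is connected of arithmetic genus $g$, then so are the nearby curves $X_t$.
Every smooth cover is a limit of simply branched ones, as we see by perturbing the map near the ramification
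points and gluing as above. Thus, the Hurwitz space of connected simply branched covers of $\P^1$ is dense in
$\HH_{d,g}$. This space is irreducible by the theorem of Clebsch and Hurwitz (see \cite{Fulton}).
\end{proof}

\begin{proof}[Proof of Corollary C]
A general $x$ is a transversal parameter. By polarization, there exists $y\in\mg$ with $y^{n-4}\notin xR$.
By Proposition \ref{proj-prop} with $a=n-3$, $R$ deforms to singularities of multiplicity at most $6$. It remains
to apply Theorem A and Lemma \ref{versal-lem}. If $R/xR$ has Hilbert function $(1,h,1,\ldots,1)$, then the
$(n-h)$th power of its maximal ideal is nonzero, so the hypothesis holds for $h\le 4$.
\end{proof}

\subsection{Multiplicity ten and higher}\label{ten-sec}

For completeness, let us show that Theorem A and Corollary B fail in every multiplicity $n\ge 10$.
The examples are those of Stevens \cite{Stevens}, and we detect them by counting quadratic differentials, following
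Buchweitz \cite{Buchweitz}.

\begin{prop}\label{ten-prop}
Let $n\ge 10$, and let $V\sub\C^n$ be a general subspace of codimension $4$. Then $L(V)$ has multiplicity $n$ and is
not smoothable. The stack $\HH_{n,g}$ is reducible for all $g\ge n+3$.
\end{prop}

\begin{proof}
Let $z\in\C[s]$ be a polynomial of degree $n$ with simple roots $a_1,\ldots,a_n$. Using $z$ as a coordinate at
each $a_i$, we glue these points of $\P^1$ into one singular point with the local ring $L(V)$. This gives an
integral projective curve $X$ of arithmetic genus $n+3$. The subspace $V$ contains a vector $(v_i)$ with all
$v_i\neq 0$, so $L(V)$ has multiplicity $n$. If $q$ is a polynomial of degree less than $n$ with $q(a_i)=v_i^{-1}$,
then $z/q$ defines a morphism $X\to\P^1$ of degree $n$.

Let us identify $\C[s]/(z)$ with $\C^n$, and let $W$ be the orthogonal of $V$ for the pairing
$\sum_i v_iw_i/z'(a_i)$. Let $P_m$ denote the space of polynomials of degree at most $m$. By Rosenlicht's
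description of the dualizing sheaf, $H^0(X,\om_X)$ consists of the forms $h\,ds/z^2$ with $h$ in
$$M=\{h\in P_{2n-2}\ |\ h\bmod z\in W\}.$$
We estimate the dimension of the span $M^2$ of products of pairs of elements of $M$, using the filtration by powers
of $z$. The image of $M^2$ modulo $z$ is $W^2$. It has dimension $10$, since $n$ general points of $\P^3$ lie on
no quadric. Next, $M$ contains $zP_{n-2}$, and the image $\ov{P}$ of $P_{n-2}$ in $\C^n$ is the hyperplane orthogonal
to $1$. A vector $v$ is orthogonal to $\ov{P}\cdot W$ only if $vW\sub\C\cdot 1$, which for general $W$ forces $v=0$.
So $\ov{P}\cdot W=\C^n$, and the next step of the filtration contributes $n$. Finally, $M^2$ contains
$z^2P_{2n-4}$. Altogether,
$$\dim M^2\ge 10+n+(2n-3)>3(n+3)-3.$$
In a flat deformation of $X$ all the sections of $\om_X$ extend to sections of the relative dualizing sheaf, and linear
independence of their products is an open condition. On a smooth curve of genus $n+3$ the space of quadratic
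differentials has dimension $3(n+3)-3$. Hence, $X$ is not a limit of smooth curves, and by
Lemma \ref{global-lem}, $L(V)$ is not smoothable.

By gluing pairs of smooth points lying in the same fiber of $X\to\P^1$, we get covers of any arithmetic genus
$g\ge n+3$ having the singularity $L(V)$. They are not in the closure of the Hurwitz space.
\end{proof}

\begin{rem}\label{open-rem}
Propositions \ref{proj-prop}, \ref{layer-prop} and \ref{split-prop} hold in every multiplicity.
The assumption $n\le 7$ was used only in Proposition \ref{L-prop} and in the inequality \eqref{seven-eq}.
For $n=8$ or $9$, Proposition \ref{proj-prop} still lowers the multiplicity when $\mg^4\not\sub xR$, but it gives
nothing when $R/xR$ has socle degree exactly $3$. We do not know whether all singularities of these two
multiplicities are smoothable.
\end{rem}

\end{document}
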